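\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Stable cohomology of Borel and Iwahori subgroups]{Stable Cohomology of Borel and Iwahori Subgroups via the $0$-Hecke Algebra}
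\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO$ be a Dedekind domain with a residue field $\F_q$ of characteristic $p$. For every $p$, we determine the mod $p$ cohomology of the Iwahori and pro-$p$ Iwahori subgroups of $\GL_n(\cO)$ in a range of degrees linear in $n$. It is the tensor product of the stable cohomology of $\GL(\cO)$ with a factor that is built from finite unitriangular groups and depends only on $q$ and $n$. We also disprove Laudone's conjecture that the cohomology of the Borel subgroups of $\GL_n(\F_q)$ is finitely generated over the $0$-Hecke category, and we prove a stability theorem for $0$-Hecke multiplicities that replaces it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a sequence of groups may grow with $n$ and still be governed by finitely much data. For principal congruence subgroups this is explained by symmetric group actions and $\mathbf{FI}$-modules \cite{CEF,CMNR}. Borel and Iwahori subgroups have no such symmetry, but in the defining characteristic their cohomology carries an action of the $0$-Hecke algebra $H_n(0)$. Laudone \cite{La} introduced a category $\cH$ to exploit this action, and conjectured that the cohomology of the Borel subgroups of $\GL_n(\F_q)$ is a finitely generated $\cH$-module in each degree. Putman, Sam and Snowden \cite{PSS} had shown that the Betti numbers of Iwahori subgroups over number rings are eventually polynomial in $n$. Neither work identifies the cohomology. In this paper we use the $0$-Hecke action to identify it for Iwahori subgroups, and we settle Laudone's conjecture.

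Let $\F=\F_q$ with $q=p^r$, and take all cohomology with coefficients in a field of characteristic $p$. Write $B_n=T\ltimes U_n$ for the group of upper triangular matrices in $\GL_n(\F)$. Let $\cO$ be a Dedekind domain and $\fp$ a nonzero prime with $\cO/\fp=\F$. The \emph{Iwahori subgroup} $I_n$ and the \emph{pro-$p$ Iwahori subgroup} $I_n^1$ are the preimages of $B_n$ and $U_n$ in $\GL_n(\cO)$. For $\cO=\Z$ these are the congruence subgroups $\Gamma_0(p)$ and $\Gamma_1(p)$ of full flag type.

Call a class in $H^*(U_m)$ \emph{connected} if it restricts to zero on $U_j\times U_{m-j}$ for all $0<j<m$, and let $\Conn_m$ be the space of such classes. Now place $1,\dots,n$ around a circle. A nonempty set $D$ of the $n$ gaps between them cuts the circle into arcs, and we put
\[
\Conn_D=\bigotimes_{\text{arcs }a}\Conn_{|a|},\qquad \cC_n=\bigoplus_{D\neq\varnothing}\Conn_D .
\]
For each $D$ there is a natural homomorphism $I_n^1\to\prod_a U_{|a|}$ (\S\ref{groups}). Inflation along these, multiplied with restriction from $\GL(\cO)=\bigcup_N\GL_N(\cO)$, defines the maps in our main theorem.

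\begin{theorem}\label{A}
The maps
\[
H^*(\GL(\cO))\otimes\cC_n\longrightarrow H^*(I_n^1),\qquad
H^*(\GL(\cO))\otimes\cC_n^T\longrightarrow H^*(I_n)
\]
are isomorphisms in degree $i$ for $n\ge 10i+7$ and $n\geq 6i+5$ respectively. If $\cO$ is the ring of integers of a finite extension of $\mathbf Q_p$, the same holds for continuous cohomology.
\end{theorem}

There is no hypothesis on $p$ or on ramification. The ring $\cO$ enters only through $H^*(\GL(\cO))$, which is the cohomology of its algebraic $K$-theory space. In degree $i$ the other factor involves only the finite groups $U_m$ with $m\le 2i$ (Proposition~\ref{connected}). We do not give a closed form for the cohomology of those groups, and we do not claim that the ranges are optimal. Writing $P(G)$ for the Poincar\'e series of $G$, we get a product formula for the Betti numbers.

\begin{corollary}\label{B}
The $t$-adic limits $\lambda_q=\lim P(U_{n+1})/P(U_n)$ and $\kappa_q=\lim P(B_{n+1})/P(B_n)$ exist. Suppose that $H^*(\GL(\cO))$ is finite dimensional in each degree, as it is for number rings and in the continuous case. Then, in the ranges of Theorem~\ref{A},
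\[
P(I^1_n)=P(\GL(\cO))\,\lambda_q^{\,n},\qquad P(I_n)=P(\GL(\cO))\,\kappa_q^{\,n}.
\]
In particular, for $n\geq 10i+7$, $\dim H^i(I_n^1)$ is a polynomial in $n$ with leading term $(rn)^i/i!$.
\end{corollary}

We next turn to Borel subgroups. Laudone's $\cH$-module structure on $[n]\mapsto H^i(B_n)$ consists of the Hecke actions and inflation along the upper left corner $B_{n+1}\to B_n$. The first question of \cite[\S14]{La} has a negative answer in every nontrivial case.

\begin{theorem}\label{C}
For $i>0$, the $\cH$-module $[n]\mapsto H^i(B_n)$ is finitely generated only if it is zero.
\end{theorem}

This module is nonzero for $i=r(2p-3)$, and for every $i$ when $q=2$, as one sees at $n=2$. A form of representation stability holds nevertheless. Let $\mathbf C_\alpha$ be the simple $H_n(0)$-module indexed by a composition $\alpha$ of $n$, and let $\mu_\alpha=\sum_i[H^i(B_n):\mathbf C_\alpha]\,t^i$, with $\mu_\varnothing=1$. For a composition $\beta$ with $\ell$ parts put
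\[
L_\beta=\sum_{j=0}^{\ell}(-1)^{\ell-j}\mu_{(\beta_1,\dots,\beta_j)},\qquad
R_\beta=\sum_{j=0}^{\ell}(-1)^{j}\mu_{(\beta_{j+1},\dots,\beta_\ell)}.
\]

\begin{theorem}\label{D}
If $\mathbf C_\alpha$ occurs in $H^i(B_n)$, then $\alpha$ has at most $4i+1$ parts. If $m\ge 2i+2$, then $\mu_{(\beta,m,\gamma)}\equiv L_\beta R_\gamma \bmod t^{i+1}$ for all compositions $\beta$ and $\gamma$.
\end{theorem}

Thus for fixed $i$, finitely many multiplicities determine the composition factors of $H^i(B_n)$ for all $n$.

\subsection{Outline of Argument}
All blocks of $I_n$ have size one, so ordinary homological stability does not apply to it. The $0$-Hecke algebra lets us replace $I_n$ by parahoric subgroups with large blocks.
\begin{enumerate}
\item Connected classes of $U_m$ have degree at least $m/2$ (\S\ref{secconn}). This gives a Hecke action on $\cC_n^T$ in low degrees.
\item Parahoric subgroups satisfy homological stability in all their blocks simultaneously (\S\ref{secstab}).
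\item Making a block infinite cuts the circle of blocks at that place and splits off a factor $\GL(\cO)$ (\S\ref{secinf}). With (2), this computes the cohomology of a parahoric subgroup with few blocks.
\item Every simple Hecke subquotient of $H^i(I_n)$ has few descents (\S\ref{secdesc}), so it is detected by such a parahoric subgroup.
\item The kernel and cokernel in Theorem~\ref{A} therefore have no simple subquotients (\S\ref{secmain}).
\end{enumerate}

\subsection{Relation to Previous Work}
\begin{itemize}
\item The finite generation theorem of \cite{PSS} applies to arbitrary levels, but gives neither a range nor the polynomial. Our induction on columns in \S\ref{secconn} is related to theirs.
\item For $p$-adic $\cO$, Koziol \cite{Koz} determined the first and top cohomology of pro-$p$ Iwahori subgroups, and Kongsgaard \cite{Kon} treated groups of small rank. Dotto and Le Hung \cite{DL} computed $H^*(I_n)$ in all degrees for $\cO$ unramified and $p>n+1$, using Lazard's theory. In their setting $H^*(\GL_n(\cO))\to H^*(I_n)$ is an isomorphism. Theorem~\ref{A} allows $n$ to be arbitrarily large compared with $p$, and shows that this map then fails to be surjective in degree $r(2p-3)$.
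\item Calegari \cite{Cal} and Randal-Williams \cite{RW} related the stable cohomology of principal congruence subgroups to $K$-theory. The formula of \cite{RW} holds in degrees less than $p-1$.
\item Lemma~\ref{complex} adapts the nerve arguments of \cite{Ch,MvdK}. Proposition~\ref{multi} uses comparison with symmetric groups, an idea from \cite{GKR}. Lemma~\ref{affine} is Quillen's \cite{Q3}. The cancellation of transfers in the proof of Theorem~\ref{C} is modelled on an argument of Lahtinen and Sprehn \cite{LS}.
\end{itemize}

\subsection{Conventions}
All our maps are defined over $\F_p$, so we may and do take the coefficient field to be $\bk=\F_q$. We pass freely between homology and its dual, cohomology, and write $C_*$ for bar complexes. Groups are discrete except in \S\ref{padic}. Note that $H^*(B_n)=H^*(U_n)^T$. For $q>2$ this differs from $H^*(U_n)$, contrary to a statement in \cite[\S11]{La}.

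\section{Background}

\subsection{Parahoric Subgroups}\label{groups}
A \emph{coloured set} is a finite set $S$ with a map $c\colon S\to\{1,\dots,\ell\}$, whose fibres we call \emph{blocks}. Let $G_S\subset\GL_S(\cO)$ consist of the matrices with $g_{st}\in\fp$ whenever $c(s)>c(t)$. Let $K_S=\ker(\GL_S(\cO)\to\GL_S(\F))$, and let $P_S\subset\GL_S(\F)$ be the corresponding parabolic subgroup. The image $\bar P_S$ of $G_S$ consists of the elements of $P_S$ whose determinant lifts to a unit of $\cO$. We write $G_m$ and $P_m$ when the block sizes are $m=(m_1,\dots,m_\ell)$. Thus $I_n=G_{(1^n)}$.

A \emph{block character} is a character $\chi(g)=\prod_j\chi_j(\det\bar g_j)$, where the $\bar g_j$ are the diagonal blocks mod $\fp$ and $\chi_j\colon\F^\times\to\bk^\times$. Block $j$ is \emph{free} if $\chi_j=1$. For a set $J$ of free blocks, $G_{m+\infty J}$ denotes the union of the groups obtained by enlarging the blocks in $J$.

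Place the blocks around a circle, with gap $j\in\Z/\ell$ following block $j$. Fix $\varpi\in\fp\setminus\fp^2$. Dividing a matrix after block $j$, we obtain a homomorphism
\[
G_m\to P_{(m_{j+1},\dots,m_\ell,m_1,\dots,m_j)},\qquad
\begin{pmatrix}g_{11}&g_{12}\\ g_{21}&g_{22}\end{pmatrix}\mapsto
\begin{pmatrix}g_{22}&g_{21}/\varpi\\ 0&g_{11}\end{pmatrix}\bmod\fp .
\]
This is the action on $\fp^{-1}\Lambda_j/\Lambda_j$, where $\Lambda_j=\bigoplus_{c(s)\le j}\cO\oplus\bigoplus_{c(s)>j}\fp$. The group $G_m$ is the stabilizer of these lattices.

Given a nonempty set $D$ of gaps, we apply this homomorphism for any $j\in D$ and keep only the diagonal pieces belonging to the arcs. The result is a homomorphism $\rho_D$ to a product of finite parabolic subgroups, and it does not depend on $j$. For $m=(1^n)$ we write this product as $B_D=T\ltimes U_D$. For a nonempty set $J$ of blocks, we may cut at all gaps adjacent to $J$ and then discard the factors $\GL_{m_j}(\F)$ with $j\in J$. This gives $G_m\to Q_J$, where $Q_J$ is the product of the parabolic subgroups of the arcs complementary to $J$. This map extends to $G_{m+\infty J}$.

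\subsection{$0$-Hecke Algebra}\label{hecke}
Let $\chi$ be a block character of $I_n$. A gap $j\in\{1,\dots,n-1\}$ is \emph{free} if $\chi_j=\chi_{j+1}=1$. For such $j$, let $\pi_j$ be the operator on $H^*(I_n;\chi)$ given by transfer to the parahoric subgroup that merges $j$ and $j+1$, followed by restriction. This is $T_j+1$, where $T_j$ is the usual Hecke operator. Since $q=0$ in $\bk$, the $\pi_j$ are idempotents satisfying the braid relations. They define an action of a parabolic subalgebra $H_\chi$ of $H_n(0)$.

The simple $H_\chi$-modules are one dimensional, with each $\pi_j$ acting by $0$ or $1$ \cite{No}. We call the free gap $j$ a \emph{descent} or an \emph{ascent} accordingly. We write $\mathbf C_\alpha$ for the simple module whose ascents are the gaps interior to the blocks of $\alpha$. The sum $e_\alpha$ of the $T_w$ with $w\in\fS_\alpha$ is transfer to $G_\alpha$ followed by restriction. As $[G_\alpha:I_n]\equiv1\bmod p$, it is an idempotent, and
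\[
e_\alpha H^*(I_n;\chi)=H^*(G_\alpha;\chi).
\]
It acts on $\mathbf C_\beta$ by $1$ if $\beta$ is a coarsening of $\alpha$, and by $0$ otherwise. The same remarks apply to $B_n$ and to $B_D$, using the gaps outside $D$.

\subsection{Cubes}
A complex is \emph{$c$-connective} if its homology vanishes in degrees less than $c$. If $X$ is a functor from subsets of a finite set $A$ to complexes, then $\Tot_AX$ denotes its iterated mapping cone, with terms $X(A')[\,|A\setminus A'|\,]$. We use two standard facts.
\begin{enumerate}
\item[(C1)] If $X$ is defined on subsets of $A\sqcup B$, then $\Tot_AX(-\cup B)$ is an iterated extension of the complexes $\Tot_{A\cup B'}X$ for $B'\subseteq B$.
\item[(C2)] If $X$ is a functor on a product of finite chains, then $\Tot$ of the cube of corners is an iterated extension of the $\Tot$ of the unit cubes.
\end{enumerate}

We also need three theorems from the literature. The first is stated in \cite{CMNR} as a bound on $\mathbf{FI}$-hyperhomology, and rests on work of Charney \cite{Ch}.

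\begin{theorem}[{\cite[Proposition 5.4]{CMNR}}]\label{charney}
If $\cO$ is a ring satisfying Bass's condition $SR_{d+2}$ and $\fp$ is a proper ideal, then $\Tot_SC_*(K_-)$ is $(|S|-d)/2$-connective.
\end{theorem}

One may take $d=1$ for Dedekind domains and $d=0$ for local rings.

\begin{theorem}[\cite{Na}]\label{nakaoka}
The relative complex $C_*(\fS_a,\fS_{a-1})$ is $a/2$-connective.
\end{theorem}

\begin{theorem}[\cite{Q1,Q2}]\label{quillen}
The group $\GL(\F[t])$ has the mod $p$ homology of a point.
\end{theorem}

\section{Connected Classes}\label{secconn}

Setting to zero the entries that cross gap $j$ is an idempotent endomorphism $\epsilon_j$ of $U_m$. These endomorphisms commute, and $\Conn_m$ is the image of $\prod_j(1-\epsilon_j^*)$. Decomposing under them gives
\begin{equation}\label{split}
H^*(U_n)=\bigoplus_{\alpha\vDash n}\bigotimes_j\Conn_{\alpha_j},\qquad H^*(U_D)=\bigoplus_{D'\supseteq D}\Conn_{D'}\subseteq\cC_n .
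\end{equation}

We consider functors from finite dimensional $\F$-spaces to $\bk$-spaces. Such a functor has \emph{degree at most $e$} if its cross effect $\cro_{e+1}$ vanishes, and negative degree means that it is zero. This condition is closed under subquotients and extensions. Let $w\in W$ act on $W\oplus\F v$ by fixing $W$ and sending $v$ to $v+w$.

\begin{lemma}\label{degree}
Suppose that $\Phi$ has degree at most $e$, with $e\geq1$. Then $W\mapsto H_a(W;\Phi(W\oplus\F v))$ has degree at most $e+a$. For $a=0$ it has degree at most $e-1$.
\end{lemma}

\begin{proof}
Filter $\Phi(W\oplus\F v)$ by powers of the augmentation ideal of $\bk W$. The quotients are functors of degree at most $e$ with trivial action, and $H_a(W)$ has degree at most $a$. This proves the first claim.

For $a=0$, the $e$th cross effect of our functor is a quotient of $\cro_e\Phi(W_1,\dots,W_e)$. This is additive in $W_1$, so it suffices to treat an element $x$ coming from a line $\F w\subseteq W_1$. Let $x'$ be the corresponding element of $\cro_e\Phi(\F v,W_2,\dots,W_e)$. Additivity gives $w\cdot x'=x'+x$, so $x$ vanishes in the coinvariants.
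\end{proof}

\begin{proposition}\label{connected}
For $m\ge2$, the space $\Conn_m$ vanishes in degrees less than $m/2$.
\end{proposition}

\begin{proof}
Let $U_m(W)=\Hom(\F^m,W)\rtimes U_m$, viewed as a group of unitriangular automorphisms of $W\oplus\F^m$. It has endomorphisms $\epsilon_0,\dots,\epsilon_{m-1}$, where gap $0$ separates $W$ from $\F^m$. Let $Y^i_m(W)\subseteq H_i(U_m(W))$ be the common kernel of $\epsilon_1,\dots,\epsilon_{m-1}$, and let $Z^i_m(W)\subseteq Y^i_m(W)$ be the kernel of $\epsilon_0$. We have $Z_m^i(0)=0$, so $Z^i_m=0$ if it has degree at most $0$.

We claim that $Z^i_m$ has degree at most $2i-m$, and that so does $Y^i_m$ if $m\ge2$. For $m=1$ we have $Z_1^i(W)=\tilde H_i(W)$, and the claim is clear. For $m\geq2$ we have
\[
U_m(W)=U_{m-1}(W\oplus\F v)\rtimes W .
\]
The $\epsilon_j$ with $j\ge1$ preserve this decomposition and act trivially on $W$. The Hochschild--Serre spectral sequence therefore has a summand
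\[
H_a\big(W;Z^b_{m-1}(W\oplus\F v)\big)\Longrightarrow Y^{a+b}_m(W).
\]
By induction $Z^b_{m-1}$ has degree at most $2b-m+1$, and it is zero unless this number is positive. Lemma~\ref{degree} bounds the degree of the term above by $2b-m$ if $a=0$, and by $2b-m+1+a$ if $a\geq 1$. Both are at most $2(a+b)-m$, which proves the claim. Finally, $\Conn_m$ in degree $i$ is dual to $Y^i_m(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B} from Theorem \ref{A}]
Let $c_m$ be the Poincar\'e series of $\Conn_m$, so that $c_1=1$, and let $f=\sum c_mz^m$. The generating functions of $P(U_n)$ and of the Poincar\'e series of $\cC_n$ are $1/(1-f)$ and $zf'/(1-f)$. By Proposition~\ref{connected} there is a unique $\lambda\in1+t\Z[[t]]$ with $\sum c_m\lambda^{-m}=1$. Comparing coefficients gives
\[
1-f=(1-\lambda z)\,g,\qquad g=1+\sum_{l\ge1}z^l\sum_{m>l}c_m\lambda^{l-m}.
\]
For $l\ge1$ the coefficient of $z^l$ in $g$ has $t$-order greater than $l/2$, and hence the same is true of $1/g$ and $zg'/g$. It follows that $P(U_n)\lambda^{-n}$ converges to a unit, so $\lambda=\lambda_q$. Since
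\[
\frac{zf'}{1-f}=\frac{\lambda z}{1-\lambda z}-\frac{zg'}{g},
\]
the Poincar\'e series of $\cC_n$ agrees with $\lambda^n$ in degrees at most $n/2$. The argument for $T$-invariants is identical. The leading term follows from $\lambda=1+rt+\cdots$.
\end{proof}

\section{Stability in Several Blocks}\label{secstab}

In this section and in \S\ref{secdesc}, $\cO$ is any commutative ring satisfying $SR_{d+2}$, and $\fp$ is an ideal with $\cO/\fp=\F$. We allow $\cO=\F$.

Let $0=V_0\subseteq\dots\subseteq V_\ell=V$ be a filtered $\F$-space, and let $S$ be a coloured set with at least $\dim\gr_jV$ elements of each colour $j$. We define a simplicial complex $Y(V,S)$. A vertex is a triple $(s,v,\phi)$ with \emph{label} $s\in S$, where $v\in V_{c(s)}$ and $\phi\in V^*$ satisfy $\phi(V_{c(s)-1})=0$ and $\phi(v)=1$. Vertices span a simplex if their labels are distinct and $\phi(v')=0$ for every two different vertices $(s,v,\phi)$ and $(s',v',\phi')$.

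For a simplex $x$, let $V^x$ be the intersection of the kernels of its functionals. As a filtered space, $V$ is the direct sum of $V^x$ and the span of the vectors of $x$. The link of $x$ is $Y(V^x,S')$, where $S'$ is the set of unused labels. We grade augmented simplicial chains by the \emph{number of vertices}, so that the empty simplex has degree $0$.

\begin{lemma}\label{complex}
With this grading, $Y=Y(V,S)$ is $n/2$-connective, where $n=\dim V$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\Delta(V)$ be the complex of sets of nonzero vectors whose leading terms in $\gr V$ are linearly independent. It is the complex of a matroid of rank $n$, so its homology is concentrated in degree $n$.

For a simplex $w$ of $\Delta(V)$ with $t\geq 1$ vertices, let $Y_w\subseteq Y$ be the full subcomplex on the vertices with $\phi(w)=0$. Choose a simplex $x_0$ of $Y$ whose vectors are those of $w$. Its link $Y'$ is a full subcomplex of $Y_w$, and is $(n-t)/2$-connective by induction. Filter the chains of the pair $(Y_w,Y')$ by the number of vertices outside $Y'$. The graded pieces are indexed by nonempty simplices $y$ of $Y_w$ with no vertex in $Y'$. The piece for $y$ is the chain complex of $Y(V^{x_0}\cap V^y,S'')$ shifted by $|y|$, where $S''$ consists of the labels used by neither $x_0$ nor $y$. To see this, project the vectors of $y$ to $V^{x_0}$ along the span of $w$. This makes $y$ a simplex of $Y(V^{x_0},S)$, so $V^{x_0}\cap V^y$ has dimension $n-t-|y|$ and $S''$ has enough labels of each colour.

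By induction the pair is $(n-t+1)/2$-connective. Hence $Y_w$ is $(n-t)/2$-connective. Moreover, if $t=1$ and $s<n/2$, then $H_s(Y')\to H_s(Y_w)$ is surjective. Since $Y'$ is coned off by $x_0$ in $Y$, the map $H_s(Y_w)\to H_s(Y)$ is then zero.

Now form the double complex on pairs $(w,x)$ with $x\in Y_w$, allowing empty simplices and putting $Y_\varnothing=Y$. For fixed $x$, the simplex $w$ ranges over $\Delta(V^x)$. So the total homology is concentrated in degree $n$. The other spectral sequence has $E^1_{t,s}=\bigoplus_{|w|=t}H_s(Y_w)$. Let $s<n/2$. The differential into $E^1_{0,s}=H_s(Y)$ from column $1$ is zero. For $t\ge2$ the source $E^t_{t,s+1-t}$ vanishes, because $s+1-t<(n-t)/2$. Hence $H_s(Y)=0$.
\end{proof}

\begin{proposition}\label{cube}
For every coloured set $A\sqcup B$ and every block character $\chi$, the complex $\Tot_AC_*(G_{-\cup B};\chi)$ is $(|A|-d)/2$-connective.
\end{proposition}

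\begin{proof}
By (C1) it suffices to treat $\Tot_SC_*(G_-;\chi)$ for each coloured set $S$. For $S_1\subseteq S_2\subseteq S$, let $G(S_1,S_2)$ be the preimage of $\bar P_{S_1}$ in $\GL_{S_2}(\cO)$. These groups form a diagram on $\{0<1<2\}^S$, whose corners are the groups $G(S',S')=G_{S'}$. The unit cubes correspond to decompositions $S=A\sqcup B$, and consist of the groups $G(B',A'\cup B)$ with $A'\subseteq A$ and $B'\subseteq B$. By (C2) it suffices to treat these.

Take the bar resolution of $G(B,A'\cup B)$, pass to $K_{A'\cup B}$-coinvariants, and apply $\Tot_A$. The result $X$ is a complex of free $\bk\bar P_B$-modules. It is $(|A|-d)/2$-connective by Theorem~\ref{charney} and (C1). Let $Y=\Tot_B\bk[\bar P_B/\bar P_-]$. By Shapiro's lemma, the total complex of the unit cube is quasi-isomorphic to $(X\otimes Y\otimes\chi)_{\bar P_B}$. So it is enough to show that $Y$ is $|B|/2$-connective.

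The group $P_B$ acts transitively on the simplices of $Y(\F^B,B)$ with label set $B\setminus B'$, with stabilizer $P_{B'}$. Also $\bar P_B/\bar P_{B'}=P_B/P_{B'}$ when $B'\ne\varnothing$. Hence $Y$ agrees with the chain complex of $Y(\F^B,B)$ except in degree $|B|$. For $|B|\ge3$, Lemma~\ref{complex} gives the claim. For $|B|=1,2$ we need only $H_0(Y)=0$, which is clear.
\end{proof}

\begin{proposition}\label{multi}
Let $J$ be a set of nonempty free blocks of $m$. Consider the cube of complexes $C_*(G_{m'};\chi)$, where $m'_j\in\{m_j-1,m_j\}$ for $j\in J$ and $m'_j=m_j$ otherwise. Its total complex is $(\sum_{j\in J}m_j-d)/2$-connective.
\end{proposition}

\begin{proof}
Keep the blocks outside $J$ fixed and let the others vary. Then the complexes $C_*(G_-;\chi)$ form a complex $X$ of $\mathbf{FI}^J$-modules. For $a\in\mathbf N^J$ let $\fS_a=\prod\fS_{a_j}$. Since $\fS_a$ acts on the corresponding group $G_a$ by inner automorphisms, multiplication gives a retraction $G_a\rtimes\fS_a\to G_a$. It is compatible with $\chi$ and with stabilization. So our cube is a retract of the cube of homotopy orbits $X(a)_{h\fS_a}$, and we may treat that one instead.

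Resolve $X$ by sums of representable modules, and filter the resolution by the size of the representing object. The graded pieces are sums of induced modules
\[
M(W_b)\colon a\mapsto\operatorname{Ind}_{\fS_b\times\fS_{a-b}}^{\fS_a}W_b\boxtimes\bk,
\]
where $W_b$ is a complex of free $\bk\fS_b$-modules. The complex $\Tot_SM(W_b)$ is $W_b$ if $S$ has block sizes $b$, and is acyclic otherwise. So $W_b$ is $(|b|-d)/2$-connective by Proposition~\ref{cube}. We have $M(W_b)(a)_{h\fS_a}\simeq(W_b)_{h\fS_b}\otimes C_*(\fS_{a-b})$, naturally under stabilization. Thus $M(W_b)$ contributes
\[
(W_b)_{h\fS_b}\otimes\bigotimes_{j\in J}C_*(\fS_{m_j-b_j},\fS_{m_j-b_j-1})
\]
to the total complex, where $C_*(\fS_a)=0$ for $a<0$. Theorem~\ref{nakaoka} finishes the proof.
\end{proof}

\begin{corollary}\label{holim}
If $J$ is as above and $\sum_{j\in J}(m_j-1)>2i+d$, then
\[
C_*(G_m;\chi)\longrightarrow\holim_{\varnothing\ne J'\subseteq J}C_*(G_{m+\infty J'};\chi)
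\]
is an isomorphism on $H_i$.
\end{corollary}

\begin{proof}
The fibre is $\Tot_JC_*(G_{m+\infty-};\chi)$ shifted down by $|J|$. By (C2), this total complex is a union of iterated extensions of the complexes in Proposition~\ref{multi}, with $j$th block of size at least $m_j+1$. So the fibre is $(\sum_J(m_j-1)-d)/2$-connective.
\end{proof}

\section{Infinite Blocks}\label{secinf}

Here $\cO$ is a Dedekind domain. Let $M$ be a finitely generated projective module and $f\colon M\to W$ a surjection. Extend $f$ by zero to $M_N=M\oplus\cO^N$, and let $\GL(M_\infty)=\bigcup_N\GL(M_N)$. Let $A(f)\subseteq\GL(M_\infty)$ be the subgroup of those $g$ with $fg=f$.

Adding a projective summand on which $f$ vanishes does not change the homology of either group. Indeed, such a module is a summand of a free one, and stabilization by a free module is conjugate to the identity on each finite stage. In particular $\GL(\cO)\to\GL(M_\infty)$ is a homology isomorphism.

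\begin{lemma}[Quillen]\label{affine}
If $W$ is projective, then $A(f)\to\GL(M_\infty)$ is a homology isomorphism.
\end{lemma}

\begin{proof}
We may assume that $M=W$. Then $A(f)$ is the union of the groups $\Hom(W,\cO^N)\rtimes\GL_N(\cO)$. The rule $((u,g),(u',g'))\mapsto((u,u'),g\oplus g')$ makes its homology a connected graded Hopf algebra. Let $e(u,g)=(0,g)$. The homomorphisms sending $(u,g)$ to $((u,u),g\oplus g)$ and to $((u,0),g\oplus g)$ are conjugate. So $\mathrm{id}*\mathrm{id}=\mathrm{id}*e_*$ under convolution, and therefore $e_*=\mathrm{id}$. Thus $\GL(\cO)\to A(f)$ is a homology isomorphism, and the lemma follows.
\end{proof}

\begin{lemma}\label{surj}
The conclusion of Lemma~\ref{affine} holds for arbitrary $W$.
\end{lemma}

\begin{proof}
The kernel $R$ of $f$ is projective. So the $(s+1)$-fold fibre product $W_s=M\times_W\dots\times_WM\cong M\oplus R^s$ is projective. Let $X_s(N)$ be the set of surjections $M_N\to W_s$ that lift $f$. With the projections as face maps, these form a semisimplicial set $X(N)$.

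Choose a surjection $\cO^l\to R$. Let $h\colon M_{N+l}\to M$ be the identity on $M$, zero on $\cO^N$, and this surjection on $\cO^l$. Appending $h$ to a simplex of $X(N)$ gives a simplex of $X(N+l)$. So the inclusion $X(N)\to X(N+l)$ is coned off, and $X=\bigcup X(N)$ is acyclic.

Two surjections onto $W_s$ have stably isomorphic kernels. They therefore differ by an element of $\GL(M_\infty)$, which lies in $A(f)$ because both lift $f$. So $A(f)$ is transitive on $X_s$. By Lemma~\ref{affine}, each stabilizer maps to $\GL(M_\infty)$ by a homology isomorphism. Compare the action of $A(f)$ on $X$ with that of $\GL(M_\infty)$ on the acyclic semisimplicial set having one simplex in each dimension. The induced map of equivariant homology spectral sequences is an isomorphism on $E^1$, and so on the abutments.
\end{proof}

\begin{proposition}\label{cut}
The following maps are isomorphisms on homology with coefficients in any block character for which the infinite blocks are free:
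\begin{enumerate}
\item[(a)] $G_{m+\infty J}\to\GL(\cO)\times Q_J$, for $J\neq\varnothing$;
\item[(b)] $P_{(\beta,\infty,\gamma)}\to P_\beta\times P_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $J=\{j\}$. The map to $Q_J$ is the action on $M/\Lambda_j$, where $M=\fp^{-1}\Lambda_{j-1}$. It is surjective: elementary matrices lift, and diagonal matrices lift using $\SL_2(\cO)$ and a coordinate of block $j$. Its kernel is $A(f)$ for the surjection $f\colon M\to M/\Lambda_j$, since every element of $A(f)$ preserves all lattices between $\Lambda_j$ and $M$. By Lemma~\ref{surj}, the copy of $\GL(\cO)$ on the new coordinates of block $j$ includes into $A(f)$ by a homology isomorphism. Hence the map $A(f)\to\GL(\cO)$ given by the original matrix entries is also a homology isomorphism. The Hochschild--Serre spectral sequence now gives (a) for $J=\{j\}$.

Apply this to $\cO=\F[t]$ and $\varpi=t$. By Theorem~\ref{quillen}, $G_{(\beta,\infty,\gamma)}\to P_{(\gamma,\beta)}$ is a homology isomorphism. The constant matrices form a retract $P_{(\beta,\infty,\gamma)}$ of the source, and they map into the block diagonal subgroup $P_\gamma\times P_\beta$. So the map in (b) is injective on homology. It has a section, which proves (b).

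For general $J$, apply the first case to one block of $J$ and apply (b) to the others.
\end{proof}

\begin{corollary}\label{parahoric}
Let $J$ be the set of free blocks of a composition $m$, and put
\[
E_m=\colim_{\varnothing\ne J'\subseteq J}H^*(Q_{J'};\chi),
\]
the colimit being taken along inflation. If $\sum_J(m_j-1)>2i+1$, then $H^*(\GL(\cO))\otimes E_m\to H^*(G_m;\chi)$ is an isomorphism in degree $i$.
\end{corollary}

\begin{proof}
The projections $Q_{J'}\to Q_{J''}$ for $J'\subseteq J''$ have compatible block diagonal sections. As in \eqref{split}, we obtain decompositions $H_*(Q_{J'};\chi)=\bigoplus_{J''\supseteq J'}R_{J''}$ in which the transition maps are the projections. Consider the \v Cech complex that computes the derived limits of this diagram over $J'\neq\varnothing$. It is the sum over $J''\neq\varnothing$ of $R_{J''}$ tensored with the cochains of a simplex, so the higher limits vanish. By Proposition~\ref{cut}(a), the homotopy limit in Corollary~\ref{holim} therefore has homology $H_*(\GL(\cO))\otimes\lim H_*(Q_{J'};\chi)$. Now dualize.
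\end{proof}

\section{Descents}\label{secdesc}

Let $N_m\subseteq G_m$ be the subgroup of matrices whose diagonal blocks are the identity mod $\fp$. The next lemma says that a homology class of small degree involves only a few blocks.

\begin{lemma}\label{support}
Let $\Sigma_1,\dots,\Sigma_u$ be pairwise disjoint unions of blocks, and let $\Gamma_j\subseteq G_{\Sigma_j}$ be subgroups. On any simple $\prod\Gamma_j$-subquotient of $H_i(N_m)$, at most $2i+d$ of the $\Gamma_j$ act nontrivially.
\end{lemma}

\begin{proof}
Let $S$ be the set of all coordinates. We first prove the same bound for $H_b(K_S)$. Let $E$ be a set of $2b+d+1$ indices. For $E'\subseteq E$, let $K(E')$ be the congruence subgroup obtained from $K_S$ by deleting $\Sigma_j$ for all $j\in E\setminus E'$. These groups form a cube on which $\prod\Gamma_j$ acts by conjugation. By (C2), (C1) and Theorem~\ref{charney}, the complex $\Tot_EC_*(K(-))$ has no homology in degree $b$. So every simple subquotient of $H_b(K_S)$ is a subquotient of $H_*(K(E'))$ for some $E'\neq E$. The groups $\Gamma_j$ with $j\in E\setminus E'$ centralize $K(E')$. As $E$ was arbitrary, at most $2b+d$ of the $\Gamma_j$ act nontrivially.

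The quotient $N_m/K_S$ is the unipotent radical $U$ of $P_m$, a $p$-group. Filter $H_b(K_S)$ so that $U$ acts trivially on the quotients, and filter $U$ by distance from the block diagonal. The resulting spectral sequences show that every simple subquotient of $H_i(N_m)$ is a subquotient of some $H_a(\gr U)\otimes W$, where $a+b=i$ and $W$ is a simple subquotient of $H_b(K_S)$. Here $\gr U$ is a direct sum of matrix spaces, one for each pair of blocks. Each K\"unneth summand of $H_a(\gr U)$ therefore involves at most $2a$ blocks. Altogether, at most $2a+2b+d$ of the $\Gamma_j$ act nontrivially.
\end{proof}

\begin{proposition}\label{descents}
Every simple $H_\chi$-subquotient of $H^i(I_n;\chi)$ has at most $2(2i+d)$ descents.
\end{proposition}

\begin{proof}
It suffices to show that if $j_1,\dots,j_u$ are pairwise nonadjacent descents, then $u\le2i+d$. Let $m$ be the composition obtained from $(1^n)$ by merging across these gaps. The idempotent $\prod(1-\pi_{j_a})$ is nonzero on $H^i(I_n;\chi)$. By Shapiro's lemma its image is $H^i(G_m;\chi\otimes\mathrm{St}^{\boxtimes u})$, where $\mathrm{St}=\bk[\mathbf P^1(\F)]/\bk$ is the Steinberg module.

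This module is nontrivial, absolutely simple, self-dual and projective for $\SL_2(\F)$. The subgroup $\SL_2(\F)^u$ has index prime to $p$ in $G_m/N_m$. So the image above is $(H^i(N_m)\otimes\chi\otimes\mathrm{St}^{\boxtimes u})^{G_m/N_m}$. Hence $\mathrm{St}^{\boxtimes u}$ embeds in $H^i(N_m)$ as an $\SL_2(\F)^u$-module. Apply Lemma~\ref{support} to the $u$ copies of $\SL_2(\cO)$.
\end{proof}

\section{Cohomology of Iwahori Subgroups}\label{secmain}

Let $\cO$ be a Dedekind domain. Fix $i$ and put $s=2i+1$. For a character $\chi$ of $T$, let $z(\chi)$ be the number of $j$ with $\chi_j\neq1$. Put $\cC(\chi)=(\cC_n\otimes\chi)^T$. By \eqref{split} it contains each $H^*(B_D;\chi)$, and the inflations $\rho_D^*$ assemble to a map
\[
\Psi\colon H^*(\GL(\cO))\otimes\cC(\chi)\longrightarrow H^*(I_n;\chi).
\]

\begin{theorem}\label{main}
If $n\ge3s+2z(\chi)+2$, then $\Psi$ is an isomorphism in degree $i$.
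\end{theorem}

\begin{proof}
We work throughout in degrees at most $i$.

\emph{Step 1: operators on the source.} Let $j$ be a free gap. Since $n>2i$, Proposition~\ref{connected} shows that $\Conn_D=0$ when $|D|=1$. So $\cC(\chi)$ is the sum of the subspaces $H^*(B_D;\chi)$ with $j\notin D$. Each of these carries an operator $\pi_j$. The operators commute with inflation, because the relevant transfers are all pulled back from the action on the same projective line. By \eqref{split} they glue to an operator $\pi_j$ on $\cC(\chi)$, which does not depend on $\cO$. For the same reason $\rho_D^*$ commutes with $\pi_j$. Classes from $\GL(\cO)$ extend to all parahoric subgroups $G_m$, so the projection formula gives $\Psi\circ(1\otimes\pi_j)=\pi_j\circ\Psi$.

\emph{Step 2: compositions with few descents.} Suppose that $\mathbf C_\alpha$ has at most $2s$ descents. There are at least $n-1-2z(\chi)\geq3s+1$ free gaps, so $\mathbf C_\alpha$ has more than $s$ ascents. Hence Corollary~\ref{parahoric} applies to $G_\alpha$.

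For a nonempty set $J$ of free blocks of $\alpha$, let $D$ be the set of gaps adjacent to a coordinate in $J$. The map $I_n\to G_\alpha\to Q_J$ factors through the evident map $B_D\to Q_J$. These maps define $\iota_\alpha\colon E_\alpha\to\cC(\chi)$, independently of $\cO$. Corollary~\ref{parahoric} and \S\ref{hecke} give an isomorphism
\begin{equation}\label{key}
\Psi\circ(1\otimes\iota_\alpha)\colon H^*(\GL(\cO))\otimes E_\alpha\xrightarrow{\ \sim\ }e_\alpha H^*(I_n;\chi).
\end{equation}

\emph{Step 3: surjectivity.} By Step 1 the cokernel of $\Psi$ is an $H_\chi$-module. If it is nonzero, it has a simple subquotient $\mathbf C_\alpha$, and so $e_\alpha$ acts nontrivially on it. By Proposition~\ref{descents}, $\mathbf C_\alpha$ has at most $2s$ descents. This contradicts \eqref{key}.

\emph{Step 4: injectivity for $\cO=\F[t]$.} Here the source of $\Psi$ is $\cC(\chi)$, by Theorem~\ref{quillen}. The map $\rho_D$ has a section $\sigma_D$, which uses constant entries on and above the diagonal, and constant multiples of $t$ below it. The composite $\rho_{D'}\sigma_D$ is the projection $B_D\to B_{D\cup D'}$ followed by the inclusion into $B_{D'}$. So $\sigma_D^*\rho_{D'}^*$ vanishes on $\Conn_{D'}$ unless $D\subseteq D'$, and it is the identity if $D=D'$. By triangularity $\Psi$ is injective, and hence an isomorphism.

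Three facts about $\cC(\chi)$ follow. The operators of Step 1 make it an $H_\chi$-module. Its simple subquotients have at most $2s$ descents. Finally, \eqref{key} gives $e_\alpha\cC(\chi)=\iota_\alpha(E_\alpha)$ whenever $\mathbf C_\alpha$ has at most $2s$ descents.

\emph{Step 5: injectivity in general.} If $\ker\Psi\neq0$, it has a simple submodule $\mathbf C_\alpha$, which has at most $2s$ descents by Step 4. This submodule lies in $H^*(\GL(\cO))\otimes e_\alpha\cC(\chi)$, which is the image of $1\otimes\iota_\alpha$. By \eqref{key}, $\Psi$ is injective on that image, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for discrete groups]
The case $\chi=1$ of Theorem~\ref{main} is the statement for $I_n$. Now let $n\ge5s+2=10i+7$. The group $\bar T=I_n/I_n^1\subseteq T$ has order prime to $p$, and $H^i(I_n^1)$ is the direct sum of the $H^i(I_n;\chi)$ over the characters of $\bar T$.

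Suppose that $H^i(I_n;\chi)\neq0$, and extend $\chi$ to $T$. We apply Lemma~\ref{support} to $N_{(1^n)}=I_n^1$ in two ways. First take $\Gamma_j=G_{\{a,b\}}\cap\SL_2(\cO)$ for disjoint pairs $\{a,b\}$. This shows that there are at most $s$ disjoint pairs with $\chi_a\ne\chi_b$. Since $n\geq2s+2$, some character $\psi$ occurs at least $n-s$ times among the $\chi_a$. Next take $\Gamma_j=\cO^\times$ at $s+1$ of these coordinates. This shows that $\psi$ is trivial on the image of $\cO^\times$, so that $\psi\circ\det$ is trivial on $\bar T$. After twisting by its inverse, we have $z(\chi)\le s$.

Two characters of $T$ that agree on $\bar T$ differ by a character of the determinant. If both have $z\le s$, they share a trivial coordinate and so are equal. Hence
\[
H^i(I_n^1)=\bigoplus_{z(\chi)\le s}H^i(I_n;\chi).
\]
On the other side, a weight of $T$ in $H^b(U_D)$ is also a weight in $H^b(\gr U_D)$, so it involves at most $2b$ coordinates. In degrees at most $i$ we therefore have $\cC_n=\bigoplus_{z(\chi)\le s}\cC(\chi)$. Theorem~\ref{main} applies to every summand.
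\end{proof}

The proof shows more. The isomorphism for $I_n$ is $H_n(0)$-equivariant, with $H_n(0)$ acting only on $\cC_n^T$. Both isomorphisms also determine cup products in their range. Indeed, if $\Conn_D$ is nonzero in degree $a$, then $D$ omits at most $2a$ gaps. So two classes from $\Conn_D$ and $\Conn_{D'}$ of total degree less than $n/2$ have $D\cap D'\neq\varnothing$, and they can be multiplied in $H^*(U_{D\cap D'})$.

\subsection{Continuous Cohomology}\label{padic}
We finish the proof of Theorem~\ref{A}. Let $\cO$ be the ring of integers of a finite extension of $\mathbf Q_p$. At each finite rank, all our groups over $\cO$ are compact $p$-adic analytic groups. Their continuous cohomology is finite dimensional in each degree \cite{Laz}, and it is dual to the homology of the completed bar complex. For groups with infinite blocks we take the colimit of these complexes over the finite ranks.

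The results of \S\ref{secstab} and \S\ref{secdesc} were proved for each of the finite rings $\cO/\fp^a$. Continuous cochains are the colimit over $a$ of the cochains of the corresponding finite groups. So Proposition~\ref{multi} and Lemma~\ref{support} hold in the continuous setting, and Corollary~\ref{holim} and Proposition~\ref{descents} follow as before.

Lemma~\ref{affine} uses only the K\"unneth formula and invariance under conjugation. In Lemma~\ref{surj} the sets $X_s(N)$ are profinite, and we use their completed chains. Each is empty or a single orbit, since projective modules are now free. Shapiro's lemma holds for the closed stabilizers. The cone on $X(N)$ is continuous, because it uses the single vertex $h$. So the transition maps on the homology of the augmented complexes are eventually zero. We form the spectral sequences at each finite $N$ and take their colimit, and the comparison goes through.

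Everything else in \S\ref{secinf} and \S\ref{secmain} uses only these results, transfers for open subgroups, and the Hochschild--Serre spectral sequence for finite quotients. The auxiliary groups over $\F[t]$ remain discrete. \qed

\section{Cohomology of Borel Groups}

\begin{proof}[Proof of Theorem \ref{D}]
The first claim is Proposition~\ref{descents} with $\cO=\F$ and $d=0$. For the second, \S\ref{hecke} shows that $P(P_\alpha)$ is the sum of the $\mu_{\alpha'}$ over all coarsenings $\alpha'$ of $\alpha$. By M\"obius inversion,
\[
\mu_\alpha=\sum_{\alpha'}(-1)^{\ell(\alpha)-\ell(\alpha')}P(P_{\alpha'}),
\]
where $\ell$ denotes the number of parts. A coarsening of $(\beta,m,\gamma)$ has the form $(\beta',m',\gamma')$. Here $\beta'$ coarsens an initial segment of $\beta$, $\gamma'$ coarsens a final segment of $\gamma$, and $m'\geq m$ is the part containing $m$. Corollary~\ref{holim}, applied to that single block, and Proposition~\ref{cut}(b) give
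\[
P(P_{(\beta',m',\gamma')})\equiv P(P_{\beta'})\,P(P_{\gamma'})\bmod t^{i+1}.
\]
The sum for $\mu_{(\beta,m,\gamma)}$ therefore factors, and its two factors are $L_\beta$ and $R_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that the module is generated in degrees at most $N$, and let $n>N$. Every morphism of $\cH$ is a principal injection followed by a Hecke operator. So $H^i(B_n)$ is spanned by classes $T_wx$, with $x$ inflated from $B_N$. Let $\Gamma\cong B_{n-N}$ be the lower right corner of $B_n$. It is a retract, so restriction to $\Gamma$ is surjective. We show that every $T_wx$ restricts to zero on $\Gamma$. This forces $H^i(B_{n-N})=0$ for all $n>N$, as required.

Let $F_\bullet$ be the standard flag in $V=\F^n$, with basis $v_1,\dots,v_n$. There is a $B_n$-orbit $X$ of complete flags $E_\bullet$ such that $T_wx|_\Gamma$ is the transfer of a class $\tilde x\in H^i_\Gamma(X)$. This class is $x$ evaluated on the equivariant flagged bundle $E_1\subset\dots\subset E_N$. Let $c\le N+1$ be least with $F_c\not\subseteq E_N$. It is constant on $X$.

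If $c=N+1$, then $E_N=F_N$ is fixed pointwise by $\Gamma$, and $\tilde x=0$ because $i>0$. If $c\le N$, consider the $p$-group
\[
A=\{v\mapsto v+\phi(v)v_c \mid \phi\in V^*,\ \phi(F_c)=0\}\subseteq B_n,
\]
which is normalized by $\Gamma$. We have $E_N\cap F_c=F_{c-1}\neq E_N$, so $A$ has no fixed point on $X$. The flag $E_1\subset\dots\subset E_N$ maps isomorphically to a flag in $V/\F v_c$, and its image is constant on $A$-orbits. Hence $\tilde x$ is pulled back along $X\to X/A$. Every fibre of this map has order divisible by $p$, so the transfer of $\tilde x$ is zero.
\end{proof}

\section{Further Questions}
\begin{enumerate}
\item Proposition~\ref{connected} suggests that Theorem~\ref{A} should hold for $n\geq 2i+c$, for some constant $c$. Does it?
\item For $p$-adic $\cO$, the full pro-$p$ Iwahori--Hecke algebra acts on $H^i(I_n^1)$. Are the composition factors that come from the positive degree part of $\cC_n$ all supersingular?
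\item Is there an analogue of Theorem~\ref{A} for the other classical groups, with the circle replaced by the affine Dynkin diagram?
\item Can $\lambda_q$ or $\kappa_q$ be described without reference to the individual groups $U_m$?
\end{enumerate}

\end{document}
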